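\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bp}{\bar\partial}

\begin{document}

\title{Cohomology and deformations of NSR superstrings and D-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that NSR superstrings and super-D-strings have the same local BRST cohomology as their bosonic parts at all ghost numbers, as conjectured by Brandt, Kling and Kreuzer. The background is arbitrary and may be degenerate. The equivalence extends to the antibracket. Consequently every consistent deformation of a bosonic string or D-string has a locally supersymmetric completion to all orders in the coupling constants. This completion is unique up to canonical transformations, and the supersymmetric models have no other deformations. For Yang-Mills gaugings, including nonabelian Born-Infeld actions, the completion is a finite expression.
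\end{abstract}

\maketitle

The subject of this letter is the relation between string actions with local (1,1) world-sheet supersymmetry and their bosonic parts. Brandt, Kling and Kreuzer \cite{BKK1} classified such actions for given gauge transformations, and found that their global symmetries obey the same equations as in the bosonic case. They left open how the gauge transformations themselves can be deformed. The strongest subsequent result known to us is due to the same authors \cite{BKK2}. Under an invertibility assumption on the target space metric, they showed that the BRST cohomology $H^g(s)$ of local functions agrees for $g<4$ with its bosonic counterpart, which had been computed in \cite{BTV1,BGS}. This covers global symmetries, first order deformations and candidate anomalies. The bound on $g$ comes from a case-by-case computation, and footnote 3 of \cite{BKK2} conjectures that it can be dropped.

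We prove this conjecture, with no assumption on the background. We then show that the two theories are equivalent also as differential graded Lie algebras under the antibracket. This reduces the deformation problem of \cite{BKK1}, to all orders, to the bosonic one.

Several of our tools are known. Doublets and conformal weights are used as in \cite{BTV1,BGS,BKK2}. Trading a translation ghost for a quadratic constraint on commuting variables is familiar from supersymmetry algebra cohomology \cite{SAC} and pure spinors \cite{Ber}, and it enters the computation of the action in \cite{BKK2}. Our representatives have the shape of zero picture vertex operators \cite{FMS}. The new step is to carry out this reduction with the antifields present, one chirality at a time. It then yields an isomorphism of complexes, and no cohomology group has to be computed.

\paragraph{Fields and transformations.}
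The models contain the supergravity multiplet $\{e_m^a,\chi_m^\alpha,S\}$, matter multiplets $\{X^M,\psi^M,\bar\psi^M,F^M\}$ and $r\geq0$ abelian gauge multiplets $\{A_m^i,\lambda^i,\bar\lambda^i,\phi^i\}$. The ghosts are $\xi^m$ (diffeomorphisms), $\gamma,\bar\gamma$ (supersymmetry), $C^L$ (Lorentz), $C^W$ (Weyl), $\eta,\bar\eta$ (super-Weyl), $W$ (shifts of $S$) and $C^i$. We use light-cone components, with a bar exchanging the two chiralities:
\begin{gather*}
\partial=\partial_+,\quad c=\xi^+,\quad A=A_+,\quad f=\partial\bar A-\bp A .
\end{gather*}
The indices $M,i$ are mostly suppressed. The \emph{jets} of a variable are the variable and all its derivatives.

The \emph{flat} version of a jet is obtained by converting its world indices to Lorentz indices with the zweibein, and dividing by $e=\det e_m^a$ if it is an antifield. It has weights $(h,\bar h)$, where $h+\bar h$ is minus the Weyl weight and $h-\bar h$ is the spin:
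\begin{equation}
\begin{array}{c|c}
X,\ C^L,\ C^W,\ C^i&(0,0)\\
\psi,\ \eta&(\hf,0)\\
F,\ \phi,\ S,\ W&(\hf,\hf)\\
A,\ \partial&(1,0)\\
\lambda&(1,\hf)\\
\gamma&(-\hf,0)\\
c&(-1,0)
\end{array}
\end{equation}
The gravitino has the weights of $\partial_m\gamma$ and $\partial_m\bar\gamma$. The antifield $\Phi^*$ of a variable $\Phi$ has weights $(1-h,1-\bar h)$. We call $h+\bar h$ the dimension.

The BRST transformations are eq.~(1) of \cite{BKK1} and, for the ghosts, eq.~(2.7) of \cite{BKK2}. Besides $s^2=0$, we use the following features of these formulae.

(a) Fields transform linearly in the ghosts, and ghosts quadratically. The $\xi^m$ occur only in Lie derivatives. The undifferentiated $C^W,C^L$ occur only in the terms which express the Weyl weights and spins. The supergravity fields and ghosts transform among themselves. Each matter multiplet, and each gauge multiplet together with its $C^i$, transforms linearly into itself, with coefficients built from the supergravity fields and ghosts. No transformation contains an undifferentiated $X$.

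(b) Up to normalizations, the only linear terms in an expansion about $e_m^a=\delta_m^a$ are
\begin{gather}
se_m^a\simeq\partial_m\xi^a+C^L\varepsilon_m{}^a+C^W\delta_m^a,\nonumber\\
s\chi\simeq(\bp\gamma,\ \partial\bar\gamma,\ \partial\gamma+\eta,\ \bp\bar\gamma+\bar\eta),\nonumber\\
sS\simeq W,\qquad sA_m\simeq\partial_mC .
\label{lin}
\end{gather}

(c) The following terms and their mirror images occur with nonzero coefficients:
\begin{equation}
\begin{array}{ll}
sX\ni\gamma\psi,&s\psi\ni\gamma\,\partial X,\\
s\bar\psi\ni\gamma F,&sF\ni\gamma\,\partial\bar\psi,\\
s\phi\ni\gamma\lambda,&s\lambda\ni\gamma\,\partial\phi,\\
s\bar A\ni\gamma\bar\lambda,&s\bar\lambda\ni\gamma f .
\end{array}
\label{susy}
\end{equation}
Apart from Lie derivative, Weyl and Lorentz terms, $sc$ is $-\gamma^2$ at $e_m^a=\delta_m^a$ (this normalizes $\gamma$), $s\gamma$ vanishes at $\chi=0$, and $sC^i$ is a combination of $\gamma\bar\gamma\phi^i$, $\gamma^2A^i$ and $\bar\gamma^2\bar A^i$.

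The invariant Lagrangians $L$ are given in eq.~(2) of \cite{BKK1}. They involve arbitrary functions $G_{MN},B_{MN},D_i$ of $X$ and have the bosonic part
\begin{align}
L_b/e={}&\hf\,\partial_mX^M\partial_nX^N(-g^{mn}G_{MN}+\varepsilon^{mn}B_{MN})\nonumber\\
&+\varepsilon^{mn}D_i\,\partial_mA_n^i ,
\label{Lb}
\end{align}
where $g_{mn}$ is the world-sheet metric. The master action is $\cS=\cS_0+\cS_1$ with $\cS_0=\int L$ and $\cS_1=-\int(s\Phi)\Phi^*$. Accordingly $s=(\cS,\cdot)=s_0+s_1$. The part $s_0$ maps the antifields of the fields to the equations of motion and annihilates all other variables.

Let $\cA$ be the algebra of local functions. They are smooth in the undifferentiated $X^M$ and $e_m^a$, and polynomial in all other jets. The $X^M$ range over any open set, and the zweibein over a convex open set of invertible matrices containing $\delta_m^a$. Let $\cF$ be the space of local functionals, that is, $\cA$ modulo total derivatives. Explicit dependence on the world-sheet coordinates may be allowed or excluded, since these coordinates are spectators in all arguments. We use complex coefficients. The results restrict to real ones by taking real parts.

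\paragraph{BRST cohomology.}
Converting indices changes the weights by integers. The signs $(-1)^{2h}$ and $(-1)^{2\bar h}$ therefore act on the original variables, and generate a group $\Gamma=\mathbb Z_2\times\mathbb Z_2$. It preserves the antibracket. It also preserves $\cS$, whose terms are invariant under rigid Weyl and Lorentz transformations and rational in the zweibein.

Let $\rho_+$ set to zero all variables with half-integer $h$, let $\rho_-$ do the same for $\bar h$, and put $\rho=\rho_-\rho_+$. By $\Gamma$-invariance these maps commute with $s$. The variables which survive $\rho$ are $e_m^a,X,A_m,\xi^m,C^L,C^W,C^i$ and their antifields. Thus $\rho$ maps onto the complexes $\cA_b$ and $\cF_b$ of the bosonic model (\ref{Lb}). Our first result is the following.

\emph{For all $G_{MN},B_{MN},D_i$ and every ghost number $g$, the truncation $\rho$ induces isomorphisms}
\begin{equation}
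H^g(\cA,s)\cong H^g(\cA_b,s),\quad H^g(\cF,s)\cong H^g(\cF_b,s).
\label{iso}
\end{equation}

The first of these respects products. Since $\rho$ is surjective, (\ref{iso}) says that its kernel is acyclic. The proof occupies the next three paragraphs. A chain map inducing an isomorphism in cohomology will be called a quasi-isomorphism.

\paragraph{Simplified complex.}
We begin with the undifferentiated zweibein. By (a), the anticommutators
$\Lambda_n^m=\{s,\partial/\partial(\partial_m\xi^n)\}$
are the generators of $GL(2)$ acting on world indices and densities. Let $\cA_1$ consist of the functions of the flat versions of all jets other than $e_m^a$ and $\partial_m\xi^n$. This is the common kernel of the $\Lambda_n^m$ and the $\partial/\partial(\partial_m\xi^n)$, and hence a subcomplex.

The $se_m^a$ can replace the $\partial_m\xi^n$ as variables. Then $\cA$ becomes the complex of $\cA_1$-valued differential forms on the domain of the zweibein. By the Poincar\'e lemma, setting $e_m^a=\delta_m^a$ and $se_m^a=0$ is a quasi-isomorphism $\cA\to\cA_1$.

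Similarly, the anticommutators of $s$ with $\partial/\partial C^W$ and $\partial/\partial C^L$ are proportional to $h\pm\bar h$. So $s$ preserves the weights, and the cohomology of $\cA_1$ lies in weight $(0,0)$.

Next let $u$ run through the flat versions of
\begin{itemize}
\item the derivatives of $e_m^a$ and the jets of $\chi$ and $S$,
\item $A_m$ and its totally symmetrized derivatives,
\item the jets of the antifields of all ghosts.
\end{itemize}
We have $su=s_1u$. The linear parts of the $su$ follow from (\ref{lin}) and its adjoint, and they are linearly independent. They can be solved for
\begin{itemize}
\item the derivatives of $C^L,C^W,C^i,\bp c,\partial\bar c$,
\item the jets of $\eta,\bar\eta,W,\bp\gamma,\partial\bar\gamma$,
\item the jets of $S^*$ and of the components of $e^*,\chi^*$ with weights $(1,1)$, $(\hf,1)$, $(1,\hf)$,
\item the jets of $\partial A^*,\bp\mu^*,\bp\alpha^*,\partial\bar\mu^*,\partial\bar\alpha^*$.
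\end{itemize}
Here $\mu^*$ and $\alpha^*$ are the components of $e^*$ and $\chi^*$ with weights $(2,0)$ and $(\frac32,0)$.

To control the nonlinear terms, let af be the polynomial degree in antifields and gh the ghost number, and put
\begin{equation}
\ell=h+\bar h+2\,{\rm gh}+4\,{\rm af}.
\end{equation}
Every generator of $\cA_1$ except $X$ has $\ell\geq\hf$. For the antifields this follows from $\ell(\Phi^*)=4-\ell(\Phi)$ and $\ell(\Phi)\leq3$. The operator $s_1$ raises $\ell$ by 2, and no undifferentiated $X$ occurs in $su$. Hence the nonlinear terms of $su$ contain only generators of smaller $\ell$. By induction on $\ell$, the $su$ can replace the jets just listed as generators.

The ideal $\cI$ generated by the $u$ and $su$ is acyclic. To see this, consider $s_1$ first. The quotient $\cI^k/\cI^{k+1}$ is the tensor product of the complex $\cA_1/\cI$ with the polynomials of degree $k$ in the $u$ and $su$. The anticommutator of $s_1$ with $\sum u\,\partial/\partial(su)$ equals $k$ on it, so it is acyclic for $k\geq1$. At fixed $\ell$ only finitely many $k$ occur, and therefore $\cI$ is $s_1$-acyclic. Now $\cI$ is graded by af, which $s_1$ preserves and $s_0$ lowers. The term of highest af in an $s$-cocycle of $\cI$ can thus be removed by an $s$-coboundary. Finitely many such steps remove the whole cocycle.

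We may therefore replace $\cA$ by $\cC=\cA_1/\cI$. It has the free generators
\begin{equation}
\begin{array}{l}
\partial^kc,\ \partial^k\gamma,\ \partial^k\mu^*,\ \partial^k\alpha^*\ \mbox{and their mirror images},\\
C^i,\ \ \bp^kA^*,\\
\mbox{the jets of }X,\psi,\bar\psi,F,\phi,\lambda,\bar\lambda,f,\\
\mbox{the jets of }X^*,\psi^*,\bar\psi^*,F^*,\phi^*,\lambda^*,\bar\lambda^*,\bar A^*,
\end{array}
\label{gen}
\end{equation}
with $k\geq0$. We have used $se_m^a=0$ to write $\theta=\partial c$ and $\bar\theta=\bp\bar c$ in place of $C^L$ and $C^W$. The list is asymmetric only in the way the relation $\partial A^*+\bp\bar A^*=0$ has been solved.

In $\cC$ one has
\begin{equation}
sc=c\,\partial c-\gamma^2,\qquad s\gamma=c\,\partial\gamma-\hf\gamma\,\partial c ,
\label{sc}
\end{equation}
and the derivatives of these equations give $s\partial^kc$ and $s\partial^k\gamma$. Moreover, \emph{the fields and antifields in (\ref{gen}) transform at most linearly in the ghosts}. Indeed, terms quadratic in ghosts occur in $s\Phi^*$ only together with antifields of ghosts, which vanish in $\cC$. The relations of $\cC$ express the eliminated ghosts linearly through the remaining ones, and the eliminated antifields through ghost-free terms.

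All these steps respect $\Gamma$ and apply equally to the truncated models. On $\cC$, the maps $\rho_\pm$ just delete the generators with half-integer $h$ or $\bar h$.

\paragraph{Removal of one supersymmetry.}
We now show that $\rho_+:\cC\to\cC'=\rho_+\cC$ is a quasi-isomorphism. Write $\cC=\cB[c,\gamma]$, where $\cB$ is generated by all variables (\ref{gen}) except the undifferentiated $c$ and $\gamma$. In particular $\cB$ contains $\bar c$ and $\bar\gamma$. All generators of $\cB$ have $h\geq0$. A subscript on an algebra will denote its part with the given value of $h$. It suffices to treat $\cC_0$.

No generator of $\cB$ has a term proportional to $\gamma^2$ in its variation. For the fields and antifields this has just been shown. For the supergravity ghosts it follows from (\ref{sc}), and for $C^i$ from (c) and $A=0$. Hence there is an odd derivation $Q$ of $\cB$, raising $h$ by $\hf$, such that
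\begin{equation}
sb\equiv\gamma\,Qb\pmod{\cB+c\,\cC}\qquad(b\in\cB).
\label{Q}
\end{equation}
It does not depend on the Lagrangian, because the equations of motion lie in $\cB$.

For $a\in\cB[\gamma]$ we have $s(ca)\equiv-\gamma^2a$ modulo $c\,\cC$. So $s$ is injective on $c\,\cC$, and
\begin{equation}
{\cal J}=c\,\cC+\gamma^2\cC=c\,\cC\oplus s(c\,\cC)
\end{equation}
is an acyclic subcomplex.

We construct a complementary subcomplex in $\cC_0$. Put ${\cal P}=\cB+\gamma\cB+c\,\cC$ and
\[
K=\{\omega\in\cC_0:\ \omega\in{\cal P},\ s\omega\in{\cal P}\}.
\]
This is a subcomplex because $s^2=0$. An element of ${\cal P}$ with $h=0$ has the form $\omega=b_0+\gamma b+ca$, with $b_0\in\cB_0$, $b\in\cB_{1/2}$ and $a\in\cB[\gamma]$. By (\ref{sc}) and (\ref{Q}),
\[
s\omega\equiv\gamma^2(Qb-a)\pmod{\cal P}.
\]
Therefore
\begin{equation}
K=\{b_0+\gamma b+c\,Qb:\ b_0\in\cB_0,\ b\in\cB_{1/2}\}.
\label{K}
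\end{equation}
Since $\cC_0/{\cal J}_0=\cB_0\oplus\gamma\cB_{1/2}$, we get $\cC_0=K\oplus{\cal J}_0$. Thus $K$ carries the whole cohomology.

On the other side, $\cB'=\rho_+\cB$ has only integer $h$, and $\cC'_0=\cB_0\oplus c\,\cB'_1$. The truncation of an element of (\ref{K}) is $b_0+c\,\rho_+Qb$. It remains to show that
\begin{equation}
\rho_+Q:\ \cB_{1/2}\to\cB'_1
\label{key}
\end{equation}
is bijective. The two spaces are free $\cB_0$-modules on the generators with $h=\hf$ and $h=1$ respectively. The map (\ref{key}) is $\cB_0$-linear up to sign, because $\rho_+$ kills $\cB_{1/2}$.

By (\ref{gen}), the generators with $h=\hf$ are the upper entries, and those with $h=1$ the lower entries, of the tables
\begin{gather}
\begin{array}{ccccc}
\partial\gamma&\psi&F&\phi&\bar\lambda\\ \hline
\partial^2c&\partial X&\partial\bar\psi&\lambda&f
\end{array}
\nonumber\\[1ex]
\begin{array}{cccc}
\psi^*&F^*&\phi^*&\bar\lambda^*\\ \hline
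X^*&\bar\psi^*&\partial\lambda^*&\bar A^*
\end{array}
\label{tab}
\end{gather}
together with the $\bp$-derivatives of all entries except the two ghosts.

We claim that $Q$ maps each upper entry to a nonzero constant multiple of the entry below it. Equation (\ref{sc}) gives $Q\partial\gamma=-\hf\partial^2c$. For the other entries, (a) shows that $Q$ acts linearly within each multiplet and within its antifields, since the supergravity fields are trivial in $\cC$. The weights then leave only the listed image. For the fields, its coefficient is nonzero by the terms in $s\psi,sF,s\phi,s\bar\lambda$ shown in (\ref{susy}). The other four terms of (\ref{susy}) contribute
\[
\gamma\psi X^*,\quad\gamma F\bar\psi^*,\quad\gamma\,\partial\phi\,\lambda^*,\quad\gamma\bar\lambda\bar A^*
\]
to $\cS_1$. Varying these with respect to $\psi,F,\phi,\bar\lambda$ gives the second table. Finally, $Q$ extracts the coefficient of the undifferentiated $\gamma$, so it commutes with $\bp$ on these entries.

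Hence (\ref{key}) is bijective, and \emph{$\rho_+$ maps $K$ isomorphically onto $\cC'_0$}. This proves that $\rho_+$ is a quasi-isomorphism.

As $Q$ preserves $\bar h$, deleting the variables with half-integer $\bar h$ removes whole columns from (\ref{tab}). The same proof therefore applies to the truncation from (1,0) supersymmetry to the bosonic model. Its mirror image shows that $\rho_-$ is a quasi-isomorphism on $\cC'$. This establishes the first isomorphism in (\ref{iso}).

\paragraph{Local functionals.}
The kernel $\cA_\rho$ of $\rho$ in $\cA$ is acyclic by what we have just proved. It consists of the functions of positive degree in the discarded variables. The decomposition $\cA=\cA_b\oplus\cA_\rho$ is preserved by total derivatives.

The algebraic Poincar\'e lemma \cite{BBH} states that a closed local form of positive degree in the fields is exact if its form degree is not maximal. We apply it to the discarded variables. The retained variables may be treated as given functions of the world-sheet coordinates, because the homotopy in the lemma is built from total derivatives and from partial derivatives with respect to the discarded jets. This gives an exact sequence of complexes
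\[
0\to\cA_\rho\xrightarrow{d}\cA_\rho\oplus\cA_\rho\xrightarrow{d}\cA_\rho\to\cF_\rho\to0 ,
\]
where $\cF_\rho$ is the kernel of $\rho$ in $\cF$. The first three complexes are acyclic, and hence so is $\cF_\rho$. This completes the proof of (\ref{iso}).

\paragraph{Consistent deformations.}
The map $\rho$ does not preserve the antibracket on $\cF$, but it does so on the subalgebra $\cF^\Gamma$ of invariant functionals. Indeed, the variational derivative of an invariant functional with respect to a discarded variable changes sign under some element of $\Gamma$. It is therefore killed by $\rho$, and only the bosonic terms of the bracket remain.

Decompose $\cF=\cF^\Gamma\oplus\cF^\perp$, where $\cF^\perp$ is the sum of the three nontrivial eigenspaces of $\Gamma$. Then $\cF_\rho=\cN\oplus\cF^\perp$ with $\cN=\cF_\rho\cap\cF^\Gamma$. Both summands are subcomplexes, so both are acyclic. It follows that the two maps
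\begin{equation}
\cF\ \hookleftarrow\ \cF^\Gamma\ \xrightarrow{\ \rho\ }\ \cF_b
\label{zig}
\end{equation}
are quasi-isomorphisms of differential graded Lie algebras.

A consistent deformation \cite{BH} is a formal series $\cS(t)=\cS+\sum_{k\geq1}t^k\cS^{(k)}$ of even local functionals of ghost number 0 with $(\cS(t),\cS(t))=0$. Two deformations are equivalent if they are related by a canonical transformation $\exp(R,\cdot)$, where $R=\sum_{k\geq1}t^kR_k$ is local, odd and of ghost number $-1$. Our second result is the following.

\emph{Every consistent deformation of the supersymmetric model is equivalent to a $\Gamma$-invariant one. Every consistent deformation of the bosonic model is the truncation of a $\Gamma$-invariant one. Two invariant deformations are equivalent if and only if their truncations are. Thus the equivalence classes of deformations of the two models are in bijection.}

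We derive this from (\ref{zig}) by the standard induction of deformation theory \cite{GM}.

First, suppose that $\cS(t)$ is invariant below order $k$. The master equation at order $k$ shows that the $\cF^\perp$-component of $\cS^{(k)}$ is $s$-closed. It is thus $s$-exact, and a canonical transformation of order $t^k$ removes it. The product of these transformations converges as a formal series.

Second, suppose that a bosonic deformation $\cS_b(t)$ has been lifted to an invariant one below order $k$. Choose $T\in\cF^\Gamma$ with $\rho T=\cS_b^{(k)}$, and put
\begin{equation}
E=sT+\hf\sum_{j=1}^{k-1}(\cS^{(j)},\cS^{(k-j)}).
\label{rec}
\end{equation}
The Jacobi identity gives $sE=0$, and the bosonic master equation gives $\rho E=0$. So $E=sZ$ with $Z\in\cN$, and $\cS^{(k)}=T-Z$ continues the lift.

Third, let two invariant deformations have equivalent truncations. Lifting the bosonic generator to $\cF^\Gamma$, we can make the truncations equal. The lowest order difference of the deformations is then a cocycle in $\cN$. It is removed by a generator in $\cN$, which leaves the truncations unchanged. Iteration shows that the deformations are equivalent.

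Conversely, let $\exp(R,\cdot)$ map an invariant $\cS(t)$ to another invariant deformation, and let $R$ be invariant below order $k$. At order $k$ one finds that the $\cF^\perp$-component of $R_k$ is closed, and hence equal to some $sP$. The generator $-t^k(\cS(t),P)$ leaves $\cS(t)$ fixed. Composing with its flow makes $R$ invariant through order $k$. In the limit $R$ is invariant, and $\rho R$ relates the two truncations. This completes the proof.

The argument applies equally to several parameters, and modulo any power of $t$. Corresponding deformations are thus obstructed at the same order. For an invariant deformation, $(\cS(t),\cdot)$ preserves $\cF_\rho[[t]]$, which is again acyclic by induction on the order in $t$. Hence the deformed models also have the same cohomology as their truncations, and in particular the same global symmetries and candidate anomalies.

\paragraph{Nonabelian Born-Infeld actions.}
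The completion is in general a formal series, but it terminates for ordinary gaugings. Let a Lie algebra act on the $X^M$ by arbitrary vector fields, with the $A_m^i$ as its Yang-Mills fields. Consider a bosonic Lagrangian of dimension 2, without explicit coordinate dependence, which is invariant under these transformations and under diffeomorphisms, Weyl and Lorentz transformations. Write it as $L_0+L_1+L_2$, with $L_j$ of degree $j$ in $A_m^i$. Then
\begin{equation}
\rho\cS_1+t\,T_{\rm YM}+v\int(L_0+tL_1+t^2L_2)
\label{YM}
\end{equation}
solves the master equation for all $t$ and $v$. Here $T_{\rm YM}$ contains the additional antifield terms of the types $CX^*$, $ACA^*$ and $CCC^*$. We regard (\ref{YM}) as a deformation of the model with $L=0$. Our results apply to that model because they need no nondegeneracy.

Let $\nu$ count the fields of the gauge multiplets and the $C^i$, minus their antifields. The three degrees $\nu$, ${\rm af}-1$ and ${\rm dimension}-2$ are additive under the antibracket and vanish on $\cS_1$. So the recursion (\ref{rec}) can be solved homogeneously. The coefficient of $t^jv^k$ then has dimension 2, $\nu=j$ and ${\rm af}=1-k$, which forces $k\leq1$.

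A monomial with ghost number 0 and ${\rm af}\leq1$ contains at most two ghosts, each of dimension at least $-1$. All other variables have nonnegative dimension, and the fields of the gauge multiplets have dimension at least 1. Hence $j\leq6$, and we may set $t=v=1$. The resulting master action is local and linear in the antifields. It describes a locally supersymmetric model whose gauge algebra closes off shell. For rigid supersymmetry, such gaugings were constructed in superspace in \cite{HPS}.

In particular, take a compact Lie algebra and $\{X^M\}=\{x^\mu,y_i\}$, with $x^\mu$ inert and $y_i$ in the coadjoint representation. Let $\hat g_{mn}$ be the pull-back of a metric on the space of the $x^\mu$, and let $F^i_{01}$ be the Yang-Mills field strength. In an orthonormal basis, choose the Lagrangian
\[
-\hf\,e\,g^{mn}\hat g_{mn}\sqrt{1+y_iy_i}+y_iF^i_{01}.
\]
Eliminating the zweibein and the $y_i$ turns it into
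\begin{equation}
\pm\sqrt{-\det\hat g_{mn}-F^i_{01}F^i_{01}}\ .
\end{equation}
Its completion is a locally supersymmetric nonabelian Born-Infeld action of the kind anticipated in \cite{BKK1}.

\paragraph{Heterotic strings.}
Setting the variables with half-integer $\bar h$ to zero gives (1,0) supergravity with multiplets $(X,\psi)$ and $(A_m,\bar\lambda)$. For some values of $M$ one may keep instead the complementary pair $(\bar\psi^M,F^M)$, which is a Fermi multiplet. By (a), this is a consistent truncation of the transformations.

In (\ref{tab}) it again removes whole columns, and the proofs used no property of $L$ other than its invariance. Both results therefore hold for any invariant Lagrangian of these fields without explicit coordinate dependence, with $\rho_+$ in place of $\rho$ and $\Gamma=\mathbb Z_2$. The partner model is the string without supersymmetry which retains the chiral fermions $\bar\psi^M$. We make no claim for two or more supersymmetries of the same chirality.

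\paragraph{Examples.}
Formula (\ref{K}) produces explicit cocycles in $\cC$. One writes a cocycle of the truncated model as $b_0+c\,b_1$, finds $b$ from $\rho_+Qb=b_1$ by reading (\ref{tab}) upwards, and forms $b_0+\gamma b+c\,Qb$. As a check, take the conformal anomaly $c\,\theta\,\partial^2c$. Then $b=2\theta\,\partial\gamma$, and $Q\theta=-2\partial\gamma$ gives its familiar supersymmetric version
\[
c\,\theta\,\partial^2c-4c\,(\partial\gamma)^2+2\gamma\,\theta\,\partial\gamma .
\]

Applying this to both chiralities embeds the whole bosonic complex of weight $(0,0)$ in $\cC$. Its elements are functions of $X,\theta,\bar\theta,C^i$, multiplied by at most one factor containing $c$ and one containing $\bar c$. The possible factors are
\[
c\,\partial X,\qquad Y=c\,\partial^2c,\qquad c\bar A^*,
\]
their mirror images, and $c\bar c$ times one of $\partial\bp X,f,X^*,\bp\bar A^*$. Up to a doublet this is the complex studied in \cite{BGS}. Counting ghost numbers, we obtain for every superstring background
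\begin{equation}
H^g(\cA,s)=0\quad\mbox{unless}\quad0\leq g\leq r+6 ,
\end{equation}
although $\gamma$ and $\bar\gamma$ may occur to any power. This contrasts with the spinning particle, which has cohomology in all negative degrees \cite{Get}.

The upper bound is attained. The bosonic cochains of ghost number $r+5$ are sums of $zY\bar Y$, $zY\bar c\,\bp X$ and mirror images, where $z$ depends on $X,\theta,\bar\theta,C^i$. They are all closed: $sY=0$, every term of $sz$ contains $c$ or $\bar c$, and $s(\bar c\,\bp X)$ contains $c$. So there are no coboundaries at ghost number $r+6$. The group $H^{r+6}(\cA,s)$ is thus the space of all functions $\varphi(X)$, with representatives
\[
\varphi(X)\,\theta\bar\theta\,C^1\cdots C^r\,\gamma\,\partial\gamma\,\bar\gamma\,\bp\bar\gamma+\dots ,
\]
where the omitted terms contain $c$ or $\bar c$ and are fixed by (\ref{K}).

Finally, let $r=0$, let $G_{MN}$ be invertible, and work locally in the target space. The bosonic deformations were analysed in \cite{BTV2}, in a metric formulation which differs from ours by a doublet containing the Lorentz ghost \cite{BTV1}. There the antifield dependent first order deformations are labelled by pairs of vector fields $\zeta_\pm$, covariantly constant for the connections with torsion $\pm\hf H$, where $H=dB$. The deformation associated with $\zeta_\pm$ in eqs.~(8) and (12) of \cite{BTV2} extends to all orders if $\zeta_+$ and $\zeta_-$ are both null, and is obstructed at second order otherwise.

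By our second result, the same criterion holds for the corresponding deformation of the superstring. For $(\zeta_+,\zeta_-)\neq0$ its antifield dependence cannot be removed, since it could otherwise be removed from the truncation as well. This proves the existence, to all orders, of the deformed gauge transformations which \cite{BKK1} expected for backgrounds with special isometries.

\begin{thebibliography}{99}
\bibitem{BKK1} F. Brandt, A. Kling and M. Kreuzer, \emph{Actions and symmetries of NSR superstrings and D-strings}, hep-th/0006152.
\bibitem{BKK2} F. Brandt, A. Kling and M. Kreuzer, \emph{Superstring BRST cohomology}, hep-th/0104110.
\bibitem{BTV1} F. Brandt, W. Troost and A. Van Proeyen, \emph{The BRST-antibracket cohomology of 2d gravity conformally coupled to scalar matter}, hep-th/9509035.
\bibitem{BGS} F. Brandt, J. Gomis and J. Sim\'on, \emph{Cohomological analysis of bosonic D-strings and 2d sigma models coupled to abelian gauge fields}, hep-th/9712125.
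\bibitem{SAC} F. Brandt, \emph{Supersymmetry algebra cohomology II: Primitive elements in 2 and 3 dimensions}, arXiv:1004.2978; \emph{Aspects of supersymmetric BRST cohomology}, arXiv:1201.3638.
\bibitem{Ber} N. Berkovits, \emph{Cohomology in the pure spinor formalism for the superstring}, hep-th/0006003.
\bibitem{FMS} D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B {\bf 271}, 93 (1986).
\bibitem{BBH} G. Barnich, F. Brandt and M. Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. {\bf 338}, 439 (2000), hep-th/0002245, Sec.~4.
\bibitem{BH} G. Barnich and M. Henneaux, Phys. Lett. B {\bf 311}, 123 (1993).
\bibitem{GM} W. M. Goldman and J. J. Millson, Publ. Math. IH\'ES {\bf 67}, 43 (1988).
\bibitem{HPS} C. M. Hull, G. Papadopoulos and B. Spence, Nucl. Phys. B {\bf 363}, 593 (1991).
\bibitem{Get} E. Getzler, \emph{The Batalin-Vilkovisky cohomology of the spinning particle}, arXiv:1511.02135.
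\bibitem{BTV2} F. Brandt, W. Troost and A. Van Proeyen, \emph{Background charges and consistent continuous deformations of 2d gravity theories}, hep-th/9510195.
\end{thebibliography}

\end{document}
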